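\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{que}[theo]{Question}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Odd sums of weights]{Odd sums of weights of circle actions with isolated fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a criterion of Jang, a symplectic circle action on a closed manifold with a non-empty finite fixed set is Hamiltonian unless an odd number of its weights add up to zero. We show that in dimension $2n$ only sums of at most $2n-3$ weights have to be tested, and only weights below an explicit threshold. Up to dimension eight, three weights suffice. Jang asked whether three weights suffice for all almost complex manifolds. We show that no fixed number does: for every $\ell$, there is an almost complex circle action with a non-empty finite fixed set and Todd genus zero for which no odd sum of at most $\ell$ weights, counted with multiplicity, vanishes.
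\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian circle action on a closed symplectic manifold has fixed points, and much work has gone into deciding when the converse holds. It holds for K\"ahler manifolds \cite{F}, in dimension four \cite{MD}, for semi-free actions with isolated fixed points \cite{TW}, and for some families of weights in dimension six \cite{G}. It fails in general \cite{MD}, even for isolated fixed points. S. Tolman constructed a non-Hamiltonian action on a six-manifold with 32 fixed points, whose weights are $\pm\{1,1,-2\}$ \cite{T}, and examples with fewer fixed points followed \cite{JT}.

This paper concerns a criterion of D. Jang \cite{J}: an action with a non-empty finite fixed set is Hamiltonian if no odd number of its weights add up to zero. Multiplicities matter here. Let $N_p(a)$ be the number of times $a$ occurs as a weight at the fixed point $p$. Let $\cW$ be the multiset in which $a$ has multiplicity
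\[
\max_{p}\,\max\{N_p(a),N_p(-a)\}.
\]
The introduction of \cite{J} uses the multiplicity $\max_pN_p(a)$. The proof there uses absolute values, with multiplicity $\max_p(N_p(a)+N_p(-a))$ and arbitrary signs. A zero sum of the first kind is a zero sum in $\cW$, and a zero sum in $\cW$ becomes one of the second kind when pairs $a,-a$ are cancelled. For three terms, $\cW$ has a zero sum exactly when the first collection does, because the set of weights is symmetric \cite{H}.

Call a positive integer $w$ \emph{resonant} if, for some $0<a<w$, there is a fixed point having weights of absolute values $w$ and $a$, and a fixed point having weights of absolute values $w$ and $w-a$. Call a weight \emph{small} if its absolute value is at most some resonant integer. Our first result discards all other weights, and all long sums.

\begin{theo}\label{main}
Let the circle act symplectically on a closed connected symplectic manifold of dimension $2n>0$, with a non-empty finite fixed set. If the action is not Hamiltonian, then there are two fixed points whose small negative weights have the same sum, and are odd in number at one point and even in number at the other. In particular, the action is Hamiltonian if there is no zero sum of small members of $\cW$ whose number of terms is odd and at most $2n-3$.
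\end{theo}

This contains the odd-sum criterion in the form in which it is proved in \cite{J}. For $n=3$ it also gives \cite[Theorem 1.3]{J}, that three weights suffice in dimension six. The latter statement extends to the next dimension.

\begin{theo}\label{eight}
In the setting of Theorem \ref{main}, suppose that $2n\le 8$ and that no three members of $\cW$ add up to zero. Then the action is Hamiltonian.
\end{theo}

Jang asked whether three weights suffice in every dimension, and posed the question for almost complex manifolds \cite[Question 1.4]{J}. In that setting we read ``Hamiltonian'' as ``of non-zero Todd genus'', which is equivalent for symplectic manifolds (Theorem \ref{rigid}). The answer is no, and it remains no when three is replaced by any other bound.

\begin{theo}\label{example}
For every $\ell\ge 3$ there is a circle action on a closed connected almost complex manifold, with a non-empty finite fixed set, such that
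\begin{enumerate}
\item every fixed point has a negative weight, so the Todd genus is zero;
\item every zero sum of at most $\ell$ members of $\cW$ has an even number of terms.
\end{enumerate}
\end{theo}

Theorems \ref{main} and \ref{eight} are proved for almost complex manifolds as well. So in that category the length of the odd sums that must be tested is unbounded, and is at most linear in the dimension. We do not determine its rate of growth. Nor do we produce symplectic forms on our examples, so the following remains open.

\begin{que}
Can the actions in Theorem \ref{example} be chosen symplectic?
\end{que}

\section{Background and Notation}

An action on an almost complex manifold $M$ of dimension $2n$ is assumed to preserve the almost complex structure. The tangent space at an isolated fixed point $p$ is a sum of characters $z\mapsto z^{w_p^j}$, $1\le j\le n$. The non-zero integers $w_p^j$ are the \textbf{weights} at $p$. Let $N^i$ be the number of fixed points with exactly $i$ negative weights. Every symplectic action preserves a compatible almost complex structure. It is \textbf{Hamiltonian} if contracting the symplectic form with the generating vector field gives an exact form.

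We use the rigidity of the $\chi_y$-genus in the following form.

\begin{theo}[\cite{HT}, \cite{L}, \cite{MD}]\label{rigid}
For a circle action with isolated fixed points on a closed almost complex manifold of dimension $2n$,
\[
\sum_{p}\prod_{j=1}^n\frac{\alpha-\beta t^{w_p^j}}{1-t^{w_p^j}}=\sum_{i=0}^n N^i\alpha^{n-i}\beta^i ,
\]
where $\alpha,\beta,t$ are indeterminates. Moreover $N^i=N^{n-i}$, and $N^0$ is the Todd genus. If the manifold is connected and the action is symplectic, then the action is Hamiltonian exactly when $N^0>0$.
\end{theo}

For $v\ge1$, each component of $M^{\Z_v}$ is a closed almost complex manifold with an action of $S^1/\Z_v$. Its tangent weights at a fixed point are the weights divisible by $v$. The remaining weights, taken modulo $v$, are the same at all fixed points of the component.

Let $\delta_1,\delta_2,\dots$ be variables and put $\delta_{-w}=-\delta_w$. Define
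\[
F_M=\sum_p\prod_{j=1}^n(1+\delta_{w_p^j}),\qquad q_a=2\delta_a\delta_{2a}-\delta_a^2 .
\]
For the action on $\mathbb{CP}^2$ with weights $\{a,2a\},\{a,-a\},\{-a,-2a\}$ we have $F_M=3+q_a$.

\section{Symplectic Circle Actions and Small Weights}

Theorem \ref{main} is a consequence of the following identity.

\begin{theo}\label{small}
Let the circle act with isolated fixed points on a closed almost complex manifold $M$ of dimension $2n$. Then $F_M$ involves only the variables of small weights, and
\begin{equation}\label{todd}
2^nN^0=\sum_p\ \prod_{w_p^j\text{ small}}\frac{2}{1-t^{w_p^j}} .
\end{equation}
\end{theo}

It is a familiar idea to study the isotropy submanifold of the largest weight; see for instance \cite{J2}. We apply it to the largest variable that survives in $F_M$. Call a real polynomial in the $\delta_w$ \textbf{balanced} if, for all $v\ge1$, all $c\in\mathbb R$ and all odd functions $\gamma:\Z/v\to\mathbb R$, the substitution
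\begin{equation}\label{sub}
\delta_w=\gamma(w)\quad(v\nmid w),\qquad \delta_{jv}=c\,\frac{1+t^j}{1-t^j}
\end{equation}
gives a result independent of $t$. Scaling $\gamma$ and $c$ shows that the homogeneous components of a balanced polynomial are balanced.

\begin{lem}\label{top}
The polynomial $F_M$ is balanced. If $f$ is balanced and $v$ is the largest index of a variable in $f$, then for some $0<a<v$ each of $\delta_v\delta_a$ and $\delta_v\delta_{v-a}$ divides a monomial of $f$.
\end{lem}

\begin{proof}
Group the terms of $F_M$ by components of $M^{\Z_v}$. Under \eqref{sub}, the normal weights contribute a factor that is constant on each component. The remaining sum is independent of $t$, by Theorem \ref{rigid} with $\alpha=1+c$ and $\beta=1-c$.

Now let $f_1$ be the sum of the terms of $f$ divisible by $\delta_v$, and let $V$ be the set of $0<a<v$ such that $\delta_a$ occurs in $f_1$. Suppose that $V\cap(v-V)=\emptyset$. Choose real values of the $\delta_a$, $a\in V$, for which $f_1$ is a non-constant polynomial in $\delta_v$. By our supposition, these values extend to an odd function $\gamma$ on $\Z/v$. Take $c=1$ in \eqref{sub}. Then $f_1$ depends on $t$, while $f-f_1$ does not, by the maximality of $v$. This is a contradiction.
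\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
By Lemma \ref{top}, either $F_M$ is constant or the largest index in it is resonant. This proves the first claim. By Theorem \ref{rigid}, $F_M=2^nN^0$ when $\delta_w=(1+t^w)/(1-t^w)$ for all $w$. Replacing $\delta_w$ by $0$ for the weights that are not small does not change $F_M$, and gives \eqref{todd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $N^0=0$. As in \cite[Theorem 3.4]{J}, we compare lowest powers of $t$. Let $p$ have $\nu_p$ small negative weights, with sum $-\sigma_p$. Its term in \eqref{todd} begins with a positive multiple of $(-1)^{\nu_p}t^{\sigma_p}$. Hence two of the points minimizing $\sigma_p$, say $p$ and $p'$, satisfy $\nu_p\not\equiv\nu_{p'}\pmod 2$.

The small negative weights at $p$, together with the negatives of those at $p'$, form a zero sum in $\cW$. Since $N^n=0$, both $\nu_p$ and $\nu_{p'}$ are at most $n-1$. So the number of terms is odd and at most $2n-3$.
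\end{proof}

\begin{proof}[Proof of Theorem \ref{eight}]
Let $F_2$ be the quadratic part of $F_M$, and let $2c_a$ be its coefficient of $\delta_a\delta_{2a}$. The polynomial $F_2-\sum c_aq_a$ is balanced and has no monomial $\delta_a\delta_{2a}$. If it were non-zero, Lemma \ref{top} would give three distinct members $a,v-a,-v$ of $\cW$. Hence $F_2=\sum c_aq_a$.

If $c_a\ne0$, then $a$ and $2a$ lie in $\cW$, so neither $a$ nor $-a$ is repeated at a fixed point. The coefficient $-c_a$ of $\delta_a^2$ in $F_2$ is therefore not positive. Setting $\delta_w=1$ for all $w>0$ gives
\[
\sum_iN^i\big((n-2i)^2-n\big)=2\sum_a c_a\ge0 .
\]
If $N^0=N^n=0$ and $n\le4$, this forces $n=4$ and $N^2=0$. But $N^i$ and $N^{i+1}$ are both positive for some $i$ \cite[Corollary 3.8]{J}, a contradiction.
\end{proof}

\section{Almost Complex Circle Actions without Short Odd Sums}

We prove Theorem \ref{example} by constructing the fixed point data first. Let $X_w$, $w\in\Z\setminus\{0\}$, be independent variables. For $v\ge1$, a \textbf{$v$-substitution} is a map
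\[
X_w\longmapsto h_w(w\ep),
\]
where $h_w$ depends only on $w$ modulo $v$, $h_0\in\ep^{-1}\mathbb C[[\ep]]$, and $h_r\in\mathbb C[[\ep]]$ for $r\not\equiv0$. For the variables $\delta_w$ we use the same substitutions, subject to $h_{-r}(-\ep)=-h_r(\ep)$.

Write $\ord_vf\ge j$ if every $v$-substitution sends $f$ to $O(\ep^j)$. It is enough to test generic substitutions, and the homogeneous components of $f$ inherit the bound. Call $f$ \textbf{regular} if $\ord_vf\ge0$ for all $v$.

The next lemma uses the bordism method of \cite{CF} and \cite{HT}, followed by obstruction theory of the kind used for torus actions in \cite{Ku}. We include a proof for completeness.

\begin{lem}\label{realize}
Let $\Phi$ be a non-zero regular homogeneous polynomial in the $X_w$, of positive degree and with non-negative rational coefficients. Then a positive multiple of $\Phi$ equals $\sum_p\prod_jX_{w_p^j}$ for a circle action with isolated fixed points on a closed almost complex manifold.
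\end{lem}

\begin{proof}
A stable complex structure on $U$ will mean an invariant complex structure on $TU\oplus\mathbb R^{2s}$, with the trivial action on $\mathbb R^{2s}$. Clear denominators, and let $U$ be the disjoint union of the unit discs in the representations listed by $\Phi$. We close up $U$ by descending induction on the largest order $v$ of a stabilizer on $\partial U$.

The normal bundle of $U^{\Z_v}$ splits as $\bigoplus_{0<r<v}\nu_r$ according to the characters of $\Z_v$. Fix the ranks of the $\nu_r$. Let $Z$ be the union of the components with these ranks, and let $2d$ be its dimension. The group $S^1/\Z_v$ acts freely on $\partial Z$, and $\nu_r$ descends to the quotient after twisting by the character of weight $-r$. We get a class in
\[
\Omega^U_{2d-2}\Big(BS^1\times\prod_rBU(\operatorname{rank}\nu_r)\Big).
\]
By localization on manifolds with boundary \cite{Ka}, each characteristic number of this class has the form
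\[
\sum_{p\in Z^{S^1}}f(w_p^1,\dots,w_p^n)\Big/\prod_{v\mid w_p^j}w_p^j ,
\]
where $f$ is a polynomial of degree less than $d$, symmetric in the weights of each residue class. Apply to $\Phi$ a $v$-substitution with indeterminate coefficients. The coefficients of its polar part are exactly these sums, for all choices of ranks and all products $f$ of monomial symmetric functions. So the sums vanish, and the bordism class is torsion.

After replacing $U$ by several copies of itself, we may assume that $\partial Z$ bounds a stably complex manifold with a free action of $S^1/\Z_v$, over which the $\nu_r$ extend equivariantly. Attach the disc bundle of the extension to $U$ along a tubular neighbourhood of $\partial Z$ in $\partial U$. Do this for all choices of ranks. No fixed point is added, and the stabilizers on the new boundary have order less than $v$. After the step $v=1$ we have a closed manifold $M$ with a stable complex structure $J$, standard near the fixed points.

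It remains to reduce $s$ to $0$. We may take $J$ orthogonal for an invariant product metric. Let $e_1,e_2$ be the standard basis of the last $\mathbb R^2$. Then $Je_1$ and $e_2$ are invariant unit sections of $e_1^\perp$ that agree near the fixed points. The rest of $M$ is built from cells $S^1/\Z_v\times D^j$. If such a cell lies in a component of $M^{\Z_v}$ of dimension $2d$, then $j\le 2d-1$. So the obstruction to an invariant homotopy between the two sections lies in $\pi_j(S^{2d+2s-2})=0$. Cover the homotopy by invariant isometries of $e_1^\perp$ and conjugate $J$, so that $Je_1=e_2$. Then $J$ restricts to $TM\oplus\mathbb R^{2s-2}$, and we repeat.
\end{proof}

Fix $\ell\ge3$ and put $w_i=2^i-1$ for $1\le i\le k$, with $k$ chosen as follows.

\begin{lem}\label{numbers}
There are $k\ge3$ and a positive even divisor $e<w_k$ of $w_k+3$ such that every zero sum of at most $\ell$ of the numbers $\pm w_1,\dots,\pm w_k,\pm e$, with repetition allowed, has an even number of terms.
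\end{lem}

\begin{proof}
Let $k=15^j+1$, so that $w_k+3=2(2^{15^j}+1)$. For each divisor $d\neq3$ of $15^j$, there is a prime modulo which $2$ has order $2d$ \cite{Z}, and this prime divides $2^{15^j}+1$. So $w_k+3$ has at least $2^{(j+1)^2-1}$ even divisors.

At most $\ell(2k+1)^\ell$ integers $e$ have a multiple $se$, $1\le s\le\ell$, that is a sum of at most $\ell$ of the $\pm w_i$. For large $j$, choose an even divisor $e$ that is not among them. Then $e\ne w_k+w_2$, so $e<w_k$. In a zero sum of at most $\ell$ terms, $e$ and $-e$ must occur equally often, and all the other terms are odd.
\end{proof}

Put $w_{k+1}=e$. Choose $a_0>w_k$ with $2a_0\equiv-1\pmod{w_1\cdots w_k}$, and let $a_j=a_0+jw_1\cdots w_{k+1}$. Write
\[
x_i=\delta_{w_i},\quad x=x_1,\quad q=q_{a_0},\quad\theta_j=q_{a_j}-q,\quad\pi_j=3+q_{a_j},\quad\pi=\pi_0 .
\]
The $x_i$ and the $\pi_j$ are algebraically independent. The main step is the following.

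\begin{prop}\label{key}
There is a non-zero regular polynomial that is a sum, with positive rational coefficients, of products of factors $1\pm x_i$ and $\pi_j$, where each product contains at least one factor $1-x_i$.
\end{prop}

We need some preparation. Each $q_a$ is regular. Indeed, it has no pole if $v\nmid2a$. If $v\mid 2a$ and $v\nmid a$, then $\delta_a=O(\ep)$. If $v\mid a$, the expansion is even and its $\ep^{-2}$ terms cancel. Furthermore the expansion of $q_a$ is $\Psi(a\ep)$, where $\Psi$ depends only on $a$ modulo $v$. Hence
\begin{equation}\label{theta}
\ord_v\theta_j\ge1\ \text{ if $v$ divides some $w_i$},\qquad \ord_1\theta_j\ge2 .
\end{equation}

Let $\cA=\Q[x_1,\dots,x_{k+1},q]$, graded by $\deg x_i=1$ and $\deg q=2$. Call a polynomial \emph{even} if it is unchanged when all the $x_i$ change sign. Let $\cC\subset\cA$ be the graded subring defined by $\ord_v\ge0$ for all $v\ge2$. It contains $x$ and $q$.

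For $f\in\cA$, let $\bar f\in\Q(x,q)$ be the result of substituting
\begin{equation}\label{bar}
\delta_w=\sqrt q\,\frac{1+t^w}{1-t^w},\qquad t=\frac{x-\sqrt q}{x+\sqrt q}.
\end{equation}
This sends $\delta_1$ to $x$ and every $q_a$ to $q$.

If $f\in\cC$, then $\bar f\in\Q[x,q]$. To see this, let $f$ be homogeneous of degree $d$, so that $\bar f=q^{d/2}\phi(t)$. The function $\phi$ has no pole at a root of unity $\zeta$ of order $v\ge2$, because setting $t=\zeta\exp(\ep)$ is a $v$-substitution. Its only possible pole is thus at $t=1$, of order at most $d$, and $\phi(1/t)=(-1)^d\phi(t)$. So $\phi$ is a polynomial in $x/\sqrt q$ of degree at most $d$ and of the same parity as $d$.

The next lemma deals with $v=1$. After rescaling $\ep$, a generic $1$-substitution is \emph{normalized}, meaning $h_0=\ep^{-1}+c_1\ep+c_2\ep^3+\cdots$. Then
\[
q_a=\sum_{i\ge0}Q_i(a\ep)^{2i},\qquad Q_i=(4^{i+1}-1)c_{i+1}+(\text{a polynomial in }c_1,\dots,c_i).
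\]
So the $Q_i$ freely generate $\Q[c_1,c_2,\dots]$.

\begin{lem}\label{lift}
Let $\rho\in\cA$ be even, with $\ord_v\rho\ge-1$ for $v\ge2$, and with $\rho=\ep^{-2}+O(1)$ under normalized substitutions. Let $f\in\cC$ be even, with $\bar f\in\Q[q]$. Then $f-\rho\psi$ is regular for some $\psi$ in the ideal of $\Q[x^2,q,\theta_1,\theta_2,\dots]$ generated by the $\theta_j$.
\end{lem}

\begin{proof}
For any such $\psi$, we have $\ord_v(f-\rho\psi)\ge0$ for $v\ge2$, by \eqref{theta}. By Vandermonde's determinant, there are rational linear combinations $\vartheta_i$ of the $\theta_j$ with $\vartheta_i=Q_i\ep^{2i}+O(\ep^{2i+2})$, for $i\geq 1$.

The equations $Q_1=Q_2=\cdots=0$ define the substitution $h_0=\sqrt{Q_0}\coth(\sqrt{Q_0}\,\ep)$, which has the form \eqref{bar}. Under it, $f-\rho\psi$ becomes the constant $\bar f(Q_0)$. Suppose that the general normalized expansion of $f-\rho\psi$, which is even in $\ep$, begins with $C(Q_0,Q_1,\dots)\ep^{-2j}$, where $j\ge1$. Then $C$ lies in the ideal $(Q_1,Q_2,\dots)$. Adding
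\[
x^{2j-2}C(q,x^2\vartheta_1,x^4\vartheta_2,\dots)
\]
to $\psi$ lowers the order of the pole. Start with $\psi=0$ and repeat.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We will define polynomials $m_i$, each a positive sum of products of the required kind. We then find a regular combination $\sum m_iH_i$ in which the $H_i$ are positive functions.

\smallskip
\emph{Step 1: cancelling the poles for $v\ge2$.} Put
\begin{gather*}
\Pi_1=1,\qquad\Pi_i=\Pi_{i-1}^3\,(q+2xx_{i-1}+x_{i-1}^2)\quad(2\le i\le k),\\
\Pi_{k+1}=\tfrac12\Pi_k^3\,(x_2+x_k).
\end{gather*}
We show by induction that $\Pi_i\in\cC$, and that $\ord_v\Pi_i\ge1$ if $v\ge2$ divides one of $w_1,\dots,w_i$. If $v$ divides one of $w_1,\dots,w_{i-1}$, then $\Pi_{i-1}^3$ has order at least $3$ and the last factor has order at least $-2$. Otherwise the last factor has no pole, and it is $O(\ep)$ when $v\mid w_i$. For $i\le k$ this is because $w_i=2w_{i-1}+1$, so that $a_0\equiv w_{i-1}$ and $2a_0\equiv-1$ modulo $v$. For $i=k+1$ it is because $w_k\equiv-w_2$.

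For $2\le i\le k+1$, the polynomial $P_i=\Pi_ix_i-\overline{\Pi_ix_i}$ is therefore a homogeneous element of $\cC$ with $\bar P_i=0$. We record three facts.

(a) We have $P_2=(q+3x^2)x_2-x^3-3qx$ and $\ord_1P_2\ge1$. The bound follows by inserting $x=\ep^{-1}+c_1\ep+O(\ep^3)$, $x_2=(3\ep)^{-1}+3c_1\ep+O(\ep^3)$ and $q=3c_1+O(\ep^2)$.

(b) At $x_1=\dots=x_k=0$, the polynomial $P_{k+1}$ is a non-zero multiple of a power of $q$. Indeed, for $q=1$ and $x=\tanh\tau$ we have $\bar x_i=\tanh(w_i\tau)$ for $i\le k$, whereas $\bar x_{k+1}=\coth(e\tau)$ since $e$ is even. So $\overline{\Pi_{k+1}x_{k+1}}$ tends to $(w_k+3)/(2e)$ as $\tau\to0$.

(c) The only real common zeros of the $P_i$ with $q=1$ and all $|x_i|\le1$ are the two points $p_\pm$ at which $x_1=\dots=x_{k+1}=\pm1$. Indeed, write $x=\tanh\tau$ with $\tau\in[-\infty,\infty]$. Inductively, $\Pi_i>0$ and $x_i=\tanh(w_i\tau)$ for $i\le k$. By (b), $\tau\neq0$. Hence $x_{k+1}=\coth(e\tau)$, which forces $\tau=\pm\infty$.

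\smallskip
\emph{Step 2: the polynomials $m_i$.} Let
\[
g_i=\begin{cases}(1-xx_i)^{e+1},&2\le i<k,\\(1+x)^{e+1}(1-x_i)+(1-x)^{e+1}(1+x_i),&i=k,\,k+1.\end{cases}
\]
Put $m_1=\tilde m_1=(1-x^2)^e$ and $m_i=\pi^{\mu_i}g_i$, with exponents $\mu_i\ge1$ to be chosen inductively. Note that
\[
2(1-xx_i)=(1+x)(1-x_i)+(1-x)(1+x_i).
\]
So each $m_i$ is a positive sum of products of the required kind.

The complex zero set of $m_1,\dots,m_{i-1}$ consists of the points where $x=\pm1$ and either $\pi=0$ or $x_1=\dots=x_{i-1}$. On this set $\Pi_i^{e+2}=\pi^d$ for some fixed $d\ge1$; when $\pi=0$, this holds because $\Pi_2=q+3x^2$ vanishes. By the Nullstellensatz, $(\pi^d-\Pi_i^{e+2})^{d'}\in(m_1,\dots,m_{i-1})$ for some $d'\geq 1$. Set $\mu_i=dd'$ and
\[
\tilde m_i=g_i\big(\pi^{\mu_i}-(\pi^d-\Pi_i^{e+2})^{d'}\big).
\]
Then $\tilde m_i$ is even and lies in $g_i\Pi_i^{e+2}\cC$. Thus
\begin{equation}\label{triangular}
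\tilde m_i\in\cC,\qquad\tilde m_i=m_i+\sum_{j<i}T_{ij}m_j\quad\text{with }T_{ij}\in\cA\text{ even}.
\end{equation}

Let $I=(m_1,\dots,m_{k+1})\subset\cA$. On the zero set of $I$ we have $P_2=\pm2(1-q)$. So for large $b$,
\[
E=\big(4(1-q)^2-P_2^2\big)^{2b}
\]
lies in $I^2$. It is regular by (a).

Next,
\[
g_k-g_{k+1}=(x_{k+1}-x_k)\big((1+x)^{e+1}-(1-x)^{e+1}\big),
\]
and the last factor is a unit modulo $m_1$. So $\pi^\mu x(x_{k+1}-x_k)\in I$ for $\mu=\max(\mu_k,\mu_{k+1})$. The normalized expansions of this element and of $x^2E$ begin with
\[
(e^{-1}-w_k^{-1})(Q_0+3)^\mu\,\ep^{-2}\qquad\text{and}\qquad(2-2Q_0)^{4b}\,\ep^{-2}.
\]
The two coefficients are coprime polynomials in $Q_0$. Hence some $\Q[q]$-linear combination $\rho\in I$ of the two elements satisfies the hypotheses of Lemma \ref{lift}.

\smallskip
\emph{Step 3: positivity at $p_\pm$.} Let $u=1-x$ and $s=1-q$. In $\Q[[u,s]]$, put $\mathfrak n=(u,s)$ and $\mathfrak j=(u^e,s)$. By \eqref{bar},
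\[
1-\bar x_i=1-\sqrt q-2\sqrt q\,\frac{t^{w_i}}{1-t^{w_i}} .
\]
Modulo $\mathfrak{nj}$ we have $1-\sqrt q\equiv s/2$. We also have $t^e\equiv(u/2)^e$ since $e$ is even, and $t^{w_k}\equiv0$ since $w_k>e$. Therefore, for some positive rational $\kappa,\kappa'$,
\begin{gather*}
\bar m_1\equiv2^eu^e,\qquad\bar m_i\equiv0\quad(1<i<k),\\
\bar m_k\equiv\kappa s,\qquad\bar m_{k+1}\equiv\kappa'(s-2^{2-e}u^e).
\end{gather*}
So the $\bar m_i$ generate $\mathfrak j$, by Nakayama's lemma, and there are \emph{positive} rationals $\lambda_i$ with $\sum\lambda_i\bar m_i\equiv s$.

By \eqref{triangular}, some rational linear combination $L_0$ of the $\tilde m_i$ has the form $\sum m_iL_{0,i}$ with $L_{0,i}(p_\pm)=\lambda_i$. Then $s-\bar L_0\in\mathfrak{nj}$.

Let $\bar I$ be the image of $I\cap\cC$ under $f\mapsto\bar f$. It is an ideal of $\Q[x,q]$ containing $(1-x^2)^e$ and $\bar E=(2s)^{4b}$, and it generates $\mathfrak j$ in $\Q[[u,s]]$. We claim that
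\[
s-\bar L_0\in(s,1-x^2)\bar I .
\]
This holds locally at $(x,q)=(1,1)$ by the above, and at $(-1,1)$ by symmetry. The ideal on the right has no other zeros, so the claim follows.

Hence there are $L_1,L_2\in I\cap\cC$, which we may take even, such that $L_0+sL_1+(1-x^2)L_2$ has image $s$. Apply Lemma \ref{lift} to this element, with the $\rho\in I$ of Step 2. We obtain a regular polynomial
\[
L=\sum_i m_iL^{(i)},\qquad L^{(i)}(p_\pm)=\lambda_i>0 .
\]
Here and below, all $\theta_j$ are zero at $p_\pm$.

\smallskip
\emph{Step 4: positivity on a compact set.} Let $d$ be a common multiple of the degrees of the $P_i$, and let $G_0=\sum_iP_i^{2d/\deg P_i}$. By (b), its coefficient of $q^d$ is positive. Apply Lemma \ref{lift} with $f=x^2G_0$ and $\rho=x^2$, and let $G_1$ be the component of degree $2d$ of $G_0-\psi$, where $\deg\theta_j=2$. Then $G_1$ is regular, $\ord_1G_1\ge2$, and $G_1=G_0$ when all $\theta_j=0$.

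Choose $r$ so that only $\theta_1,\dots,\theta_r$ occur in $L$ and $G_1$. Put
\[
G=G_1^2+\sum_{j=1}^r\theta_j^{2d},\qquad K=\{|x_i|\le1\text{ for all }i,\ \ \pi_0,\dots,\pi_r\ge0\}.
\]
The polynomial $G$ is regular and $\ord_1G\ge2$. As a polynomial in the $\pi_j$, its leading form is independent of the $x_i$ and positive definite. So
\[
Y=K\cap\{G=0\}=K\cap\{\text{all }\theta_j=0,\ \text{all }P_i=0\}
\]
is compact.

On $Y$ we have $E=(2-2q)^{4b}$, which vanishes only at $p_\pm$ by (c). The $m_i$ are non-negative on $K$, and $E\in I$. So $m=\sum m_i$ also vanishes on $Y$ only at $p_\pm$. Consequently $L>0$ on a punctured neighbourhood of $\{p_\pm\}$ in $Y$. For large rational $c$, the regular polynomial $F=L+cE$ is then positive on all of $Y\setminus\{p_\pm\}$. Since $E\in I^2$, we can write $F=\sum m_iF_i$ with $F_i(p_\pm)>0$.

We now make the $F_i$ positive on all of $Y$; compare \cite{BSS}. For any function $\eta$, replacing each $F_i$ by
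\[
(1-\eta m)F_i+\eta F
\]
does not change $\sum m_iF_i$. Choose $\epsilon_0>0$ so that all $F_i>0$ on $Y\cap\{m\le\epsilon_0\}$. For $\eta=1/\max(m,\epsilon_0)$, the new coefficients are positive on $Y$. They remain so when $\eta$ is approximated uniformly on $Y$ by a rational polynomial. Thus we may assume that all $F_i>0$ on $Y$.

\smallskip
\emph{Step 5: positive coefficients.} Let $\sigma=1+\pi_0+\dots+\pi_r$, which is regular. Call $f$ \emph{strongly positive} if $f/\sigma^{\deg_\pi f}$ has a positive lower bound on $K$. Here $\deg_\pi$ is the total degree in the $\pi_j$.

By \eqref{triangular}, we can choose large integers $b_i,l_i$, in order of decreasing $i$, so that
\[
D=\sum_ib_i\sigma^{l_i}\tilde m_i=\sum_im_iD_i
\]
with every $D_i$ strongly positive. We have $\ord_vD\ge0$ for $v\ge2$. Choose $l$ so large that $G^lD$ is regular and $\deg_\pi G^l>\deg_\pi F_i$ for all $i$.

For large rational $c'$, every $H_i=F_i+c'G^lD_i$ is strongly positive. Indeed, $F_i>0$ near $Y$, and $G^lD_i$ dominates $|F_i|$ outside a compact subset of $K$. On the remaining compact set, $G^lD_i$ has a positive minimum. Moreover $\sum m_iH_i=F+c'G^lD$ is regular.

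Homogenize $H_i$ in the $\pi_j$, using one more variable. The result is positive on the product of $[-1,1]^{k+1}$ with the standard simplex. Expand it in the Bernstein basis of high degree in the variables $x_1,\dots,x_{k+1}$. The Bernstein coefficients of a polynomial approach its values on the grid uniformly. So each coefficient is a form that is positive on the simplex.

P\'olya's theorem \cite[\S2.24]{HLP} says that such a form has non-negative coefficients after multiplication by any sufficiently high power of the sum of its variables. Hence, for large $l'$, each $\sigma^{l'}H_i$ is a positive sum of products of factors $1\pm x_1,\dots,1\pm x_{k+1}$ and $\pi_0,\dots,\pi_r$. The polynomial $\sigma^{l'}\sum m_iH_i$ has the required properties.
\end{proof}

It remains to arrange that the auxiliary weights are never repeated at a fixed point. For this we adapt Prouhet's construction of two sets with equal power sums.

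\begin{proof}[Proof of Theorem \ref{example}]
Let $S_w=X_w+X_{-w}$, which is regular, and substitute $\delta_w=(X_w-X_{-w})/S_w$. A generic $v$-substitution for the $X_w$ then induces one for the $\delta_w$. We have $1\pm\delta_w=2X_{\pm w}/S_w$ and $3+q_a=4B_a/(S_a^2S_{2a})$, where
\begin{equation}\label{block}
B_a=S_aX_aX_{2a}+S_aX_{-a}X_{-2a}+S_{2a}X_aX_{-a}.
\end{equation}
In particular $B_a$ is regular.

Clear the denominators in the polynomial of Proposition \ref{key}. This gives a regular homogeneous polynomial $\Phi$, written as a sum of terms. Each term is the product of a positive rational, a monomial in the $X_{\pm w_i}$ containing some $X_{-w_i}$, and factors $B_a$ and $S_a$, which we call \emph{blocks}.

We describe a move that removes one block from one term. Write $\Phi=\Phi_0+R_a\Phi_1$, where $R_a\Phi_1$ is the chosen term and $R$ is $B$ or $S$. Let $n=\deg\Phi$. Let $U$ be the finite symmetric set of all weights used so far, and let $\Lambda$ be a positive common multiple of them. For $J\in\{0,1\}^{n\ell}$, put $\lambda_J=1+f(J)$. Here $f$ is a polynomial of degree at most $\ell$ without constant term, whose coefficients are positive multiples of $\Lambda$. Call $J$ even or odd according to the sum of its entries. Replace $\Phi$ by
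\[
\Phi'=\Phi_0\prod_{J\ne0\text{ even}}R_{\lambda_Ja}+\Phi_1\prod_{J\text{ odd}}R_{\lambda_Ja}.
\]

The polynomial $\Phi'$ is homogeneous, and we claim that it is regular. Since $\lambda_0=1$,
\[
\Phi'=\Phi\prod_{J\ne0\text{ even}}R_{\lambda_Ja}+\Phi_1\Big(\prod_{J\text{ odd}}R_{\lambda_Ja}-\prod_{J\text{ even}}R_{\lambda_Ja}\Big).
\]
If $v\nmid\Lambda$, then $\Phi_1$ has no pole. If $v\mid\Lambda$, then $R_{\lambda_Ja}$ expands as $\Psi(\lambda_J\ep)$ for a single power series $\Psi$. For $0\le j<n$ we have
\[
\sum_{J\text{ odd}}\lambda_J^j=\sum_{J\text{ even}}\lambda_J^j ,
\]
because $(1+f)^j$ has degree less than $n\ell$. So all symmetric polynomials of degree less than $n$ agree on the two lists, and the difference of the two products is $O(\ep^n)$. Since $\ord_v\Phi_1\ge-n$, the claim follows.

We choose $f$ generically, in the following sense. A sum of at most $\ell$ numbers $\lambda_Jw$, with $w\in U$, can be written as $\sum_J\kappa_J\lambda_J$, where $\kappa_J$ is the sum of the $w$ attached to $J$. Polynomials of degree at most $\ell$ take arbitrary values on any $\ell+1$ points. So this sum vanishes identically in $f$ only if all $\kappa_J=0$. Avoiding finitely many hyperplanes, we choose $f$ so that no other such sum vanishes.

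Call the weights of each new block a \emph{family}. Then the new families are disjoint from each other and from $U$. Moreover, every zero sum of at most $\ell$ old and new weights splits into a zero sum in $U$ and zero sums in single families.

Apply the move once for each factor $B_a$ in each term of the original $\Phi$. Afterwards no $B_b$ occurs twice in a term. Expand all the $B_b$ by \eqref{block}, and apply the move once for each factor $S_a$ that is present at this stage. Finally expand the new factors $S_c$.

The result is a regular homogeneous polynomial with positive coefficients, and each of its monomials contains some $X_{-w_i}$. Its weights lie in $\{\pm w_1,\dots,\pm w_{k+1}\}$, in families $\{\pm c\}$, and in families $\{\pm b,\pm2b\}$. In a family of the last kind, each of $X_b$ and $X_{-b}$ has exponent at most one in every monomial. Realize a multiple of this polynomial by Lemma \ref{realize}, and take a component that contains a fixed point. Then (1) holds.

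A zero sum of at most $\ell$ members of $\cW$ splits into zero sums within the sets just listed. Each of these has an even number of terms. For $\{\pm w_i\}$ this is Lemma \ref{numbers}, and for $\{\pm c\}$ it is clear. For $\{\pm b,\pm2b\}$, each of $b$ and $-b$ is used at most once. Reducing modulo $2b$ shows that both or neither are used, and then $2b$ and $-2b$ are used equally often. This proves (2).
\end{proof}

In these examples $b$ and $-b$ can occur at the same fixed point. So they do not settle the variant of Jang's question in which multiplicities are attached to absolute values.

\end{document}
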